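\documentclass[a4paper,10pt]{elsarticle}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,graphicx}
\usepackage[bookmarks=false]{hyperref}

\DeclareRobustCommand{\Le}{\reflectbox{\textup{L}}}
\newcommand\pattern[4]{$\genfrac{}{}{0pt}{1}{#1#2}{#3#4}$}
\newcommand{\E}{\mathbb{E}}

\title{Asymptotic enumeration of acyclic orientations\\ and pattern-avoiding fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{abstract}
The \Le-diagrams of a given shape are equinumerous with the acyclic
orientations of a bipartite graph. For a graph with $n$ vertices, the
classical bounds on the number of acyclic orientations differ by a factor of
up to $e^n$. We determine this number up to a factor $e^{o(n)}$ for all graphs
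in which almost every vertex has large degree. No regularity, density or girth
condition is needed. The answer is $e^{-n}/\pi$, where $\pi$ is the largest
product of probabilities allowed by Shearer's optimal form of the Lov\'asz
local lemma. This gives the number of \Le-diagrams of any large \Le-complete
polyomino with long rows and columns. We also deduce that complete bipartite
graphs have asymptotically the fewest acyclic orientations among regular
bipartite graphs, and we find the growth constants for hypercubes, rook's
graphs and diagonal strips.
\end{abstract}

\maketitle

\section{Introduction}

The cells of the totally nonnegative Grassmannian were indexed by A.~Postnikov
\cite{AP} with certain fillings of Young diagrams, the \Le-diagrams. He found
that they are as numerous as the fillings of a second family. Both families
make sense for any polyomino.

\begin{definition}
Let $S$ be a polyomino whose cells are filled with 0s and 1s. The filling is a
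\Le-diagram if none of its $2\times2$ submatrices equals \pattern 1110 or
\pattern 0110. It is an X-diagram if none of them equals \pattern 1001 or
\pattern 0110. We say that $S$ is \Le-complete if it contains the top-left
corner of a rectangle whenever it contains the three other corners.
\end{definition}

Young diagrams and parallelogram polyominoes are \Le-complete. Let $G_S$ be
the bipartite graph with one vertex for each row and each column of $S$, and
one edge for each cell. All our graphs are finite and simple, and $a(G)$
denotes the number of acyclic orientations of $G$. The following result is due
to Postnikov for Young diagrams and to A.~Spiridonov in general.
M.~Josuat-Verg\`es proved it bijectively.

\begin{prop}\label{known}\cite{AP,AS,JV}
A \Le-complete polyomino $S$ has as many \Le-diagrams as X-diagrams, namely
$a(G_S)$.
\end{prop}

We are interested in the size of this number. Computing $a(G)$ is
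\#P-complete \cite{Li}, so we look for an asymptotic answer. Let $G$ have
vertex set $V$ with $|V|=n$, and let $D_v$ be the degree of $v$ plus one. Then
\begin{equation}\label{classical}
e^{-n}\prod_{v\in V}D_v\;\leq\;\prod_{v\in V}(D_v!)^{1/D_v}\;\leq\;a(G)
\;\leq\;\prod_{v\in V}D_v ,
\end{equation}
see \cite{GKKS} for the lower bound and \cite{MT} for the upper bound.
N.~Kahale and L.~Schulman \cite{KS} refined the upper bound using the
Laplacian, and the lower bound for graphs of girth at least five.

For spanning trees of connected graphs of large degree, the product of the
degrees is correct up to a factor $e^{o(n)}$ \cite{Al,Ko}. No such statement
holds for acyclic orientations. Among $d$-regular graphs with $d$ large,
$a(G)^{1/n}/d$ is close to $1/e$ for the complete graph, to $1/(e\log2)$ for
the complete bipartite graph \cite{CGRS,KLM}, and to $1$ for graphs of large
girth. In the last case the limit is known for every $d$, by work of F.~Bencs
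and P.~Csikv\'ari \cite{BC}. Each of these values comes from an argument
specific to the family. To our knowledge, no formula covering general graphs
was known.

\bigskip

In this article we give such a formula. For $x=(x_v)_{v\in V}$ and
$I\subset V$, write $x^I=\prod_{v\in I}x_v$.

\begin{definition}
For $W\subset V$, let $Q_W(x)=\sum_I(-1)^{|I|}x^I$, summed over the
independent sets $I\subset W$. The {\it Shearer region} of $G$ is
\[
\Omega(G)=\{x\in[0,\infty)^V:\ Q_W(x)>0\text{ for all }W\subset V\},
\]
and we put $\pi(G)=\sup\{x^V: x\in\Omega(G)\}$.
\end{definition}

J.~Shearer \cite{Sh} proved that $\Omega(G)$ is exactly the set of probability
vectors for which the conclusion of the Lov\'asz local lemma holds with
dependency graph $G$. Our main result is that the same region determines
$a(G)$.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $\delta$ with the following property. If
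$G$ has $n$ vertices, and at most $n/\delta$ of them have degree less than
$\delta$, then
\[
e^{-(1+\varepsilon)n}\;\leq\;a(G)\,\pi(G)\;\leq\;e^{-(1-\varepsilon)n}.
\]
\end{theorem}

The degrees may grow arbitrarily slowly with $n$, and they may be of very
different orders of magnitude. If $G$ is vertex-transitive, then
$\pi(G)=p(G)^n$, where $p(G)$ is the smallest positive root of
$Q_V(p,\dots,p)$. In this case the theorem says that
$a(G)^{1/n}\sim1/(e\,p(G))$ as the degree tends to infinity. Together with
Proposition \ref{known}, it gives:

\begin{corollary}\label{shapes}
Consider a sequence of \Le-complete polyominoes $S$ with $n$ rows and columns
in total. Suppose that for each fixed $\ell$, only $o(n)$ of these rows and
columns have length at most $\ell$. Then the number of \Le-diagrams of shape
$S$ is $e^{-n+o(n)}/\pi(G_S)$.
\end{corollary}

The region $\Omega(G)$ can be studied by analytic methods. In this way we
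obtain the next two results, where $o(1)$ refers to $d\to\infty$.

\begin{corollary}\label{bip}
Every $d$-regular bipartite graph with $n$ vertices satisfies
\[
a(G)\geq\Big(\frac{(1-o(1))\,d}{e\log 2}\Big)^n,
\]
and $K_{d,d}$ attains this bound.
\end{corollary}

\begin{corollary}\label{sparse}
If $G$ is $d$-regular and any two distinct vertices have $o(d)$ common
neighbours, then $a(G)=((1+o(1))d)^n$. In particular the hypercube of
dimension $d$ has $((1+o(1))d)^{2^d}$ acyclic orientations.
\end{corollary}

The proof of Theorem \ref{main} compares $G$ with the graph $G^{(N)}$ in which
each vertex is replaced by a clique of size $N$. There are three steps:
\begin{itemize}
\item the formula holds for $G^{(N)}$ when $N\to\infty$, by the Cartier--Foata
identity,
\item for both graphs, the problem reduces to counting weighted partitions of
most of the vertices into blocks of bounded size,
\item such partitions are counted by an expression which is essentially the
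same, per vertex, for $G$ and for $G^{(N)}$.
\end{itemize}

\bigskip

Section 2 collects the classical facts we need and carries out the first step.
The other two steps are in Section 3. In Section 4 we prove Corollaries
\ref{bip} and \ref{sparse} and compute some examples. Section 5 treats other
values of the chromatic polynomial and states some open questions.

\section{First results on acyclic orientations}

We write $\Gamma(v)$ for the set formed by $v$ and its neighbours, so that
$D_v=|\Gamma(v)|$. A filling of $S$ is an orientation of $G_S$, each entry
giving the direction of an edge. For completeness, we recall why $a(G_S)$
appears in Proposition \ref{known}.

\begin{lem}
If $S$ is \Le-complete, its X-diagrams are the acyclic orientations of $G_S$.
\end{lem}

\begin{proof}
The two forbidden patterns are the directed 4-cycles. A shortest directed
cycle has no chord. Take the two cells of such a cycle in its lowest row, and
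the cell of the cycle lying above the right one. The fourth corner of this
rectangle is in $S$. It is not a chord, so the cycle has length 4.
\end{proof}

We use two descriptions of $a(G)$. For the first one, fix a total order on the
edges. A {\it broken circuit} is a cycle with its smallest edge removed. An
{\it NBC forest} is a set of edges containing no broken circuit. By
\cite{Wh,St}, the number of NBC forests is $a(G)$. For a nonempty set
$B\subset V$, let $b(B)$ be the number of NBC spanning trees of the induced
subgraph $G[B]$. Up to sign, this is the linear coefficient of the chromatic
polynomial of $G[B]$, so it does not depend on the order. It is 0 if $G[B]$ is
not connected.

For the second description, consider words on the alphabet $V$, up to
commutation of letters that are not adjacent in $G$. For $m\in\mathbb N^V$,
let $h(m)$ be the number of classes in which each letter $v$ occurs $m_v$
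times. The Cartier--Foata identity \cite{CF,Vi} is
\[
\sum_m h(m)\,x^m=1/Q_V(x).
\]
The series $F=-\log Q_V$ also has nonnegative coefficients, and the
coefficient of $x^B$ in $F$ is $b(B)$. A vector $x\geq0$ belongs to
$\Omega(G)$ if and only if $F$ converges at $x$, or equivalently
$\sum h(m)x^m=e^F$ converges at $x$. For these facts see
\cite[Section 2]{SS}. A related use of this convergence is made in \cite{KSz}.

\begin{lem}\label{region}
The following properties hold.
\begin{enumerate}
\item The region $\Omega(G)$ is closed under decreasing coordinates and under
coordinatewise geometric means.
\item The series $\rho_v=\partial F/\partial x_v$ has nonnegative
coefficients, and $\log\rho_v$ is the sum of the terms of $F$ that involve a
vertex of $\Gamma(v)$.
\item If $V=\{1,\dots,n\}$, $x\geq0$ and $Q_{\{1,\dots,i\}}(x)>0$ for every
$i$, then $x\in\Omega(G)$.
\item We have $p(G)=\sup\{p:(p,\dots,p)\in\Omega(G)\}$. If $G$ is
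vertex-transitive, then $\pi(G)=p(G)^n$.
\end{enumerate}
\end{lem}

\begin{proof}
The first point holds for the domain of convergence of any series with
nonnegative coefficients, by H\"older's inequality.

For $W\subset W'$, the series $\log(Q_W/Q_{W'})$ is the sum of the terms of
$F$ supported in $W'$ but not in $W$. The second point follows, because
$\rho_v=Q_{V\setminus\Gamma(v)}/Q_V$. We also see that $Q_W/Q_{W'}$ has
nonnegative coefficients. With $W'=\{1,\dots,i-1\}$ and
$W=W'\setminus\Gamma(i)$, we have
\[
Q_{\{1,\dots,i\}}=Q_{W'}\,(1-x_iQ_W/Q_{W'}).
\]
Expanding the inverse of the last factor as a geometric series proves the
third point by induction.

By Pringsheim's theorem, $p(G)$ is the radius of convergence of
$1/Q_V(p,\dots,p)$. In the vertex-transitive case, we can replace
$x\in\Omega(G)$ by the geometric mean of its images under the automorphisms.
This is a constant vector with the same product.
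\end{proof}

\begin{definition}
The {\it blow-up} $G^{(N)}$ has $N$ copies of each vertex of $G$. Two distinct
copies are adjacent when the original vertices are equal or adjacent. For any
graph we put
\[
\alpha(G)=\log a(G)-\sum_{v\in V}\log D_v .
\]
\end{definition}

\begin{lem}\label{blow}
For every graph $G$,
\[
\log\big(a(G)\pi(G)\big)+n=\alpha(G)-\lim_{N\to\infty}\frac{\alpha(G^{(N)})}N .
\]
\end{lem}

\begin{proof}
Let $\mathbf 1=(1,\dots,1)$. An acyclic orientation of $G^{(N)}$ amounts to an
order on the copies of each vertex, together with a commutation class of words
of content $N\mathbf 1$. So $a(G^{(N)})=N!^n\,h(N\mathbf 1)$. The blow-up
multiplies each $D_v$ by $N$. By Stirling's formula, it remains to show that
$\frac1N\log h(N\mathbf 1)$ tends to $-\log\pi(G)$.

We have $h(m)h(m')\leq h(m+m')$. Indeed, the two factors of a product are
recovered by separating the first $m_v$ occurrences of each letter $v$ from
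the others. Hence $\frac1N\log h(N\mathbf 1)$ tends to its supremum $\psi$.
For $x\in\Omega(G)$ we have $h(N\mathbf 1)(x^V)^N\leq1/Q_V(x)$, so
$\psi\leq-\log\pi(G)$.

For the converse, define on $[0,\infty)^V$ the function
\[
\Psi(m)=\sup\Big\{\sum_i t_i\log h(m^{(i)})\ :\ m=\sum_i t_im^{(i)},\
t_i\geq0,\ m^{(i)}\in\mathbb N^V\setminus\{0\}\Big\},
\]
where the sums are finite. It is concave and homogeneous, and
$0\leq\Psi(m)\leq(\sum_vm_v)\log n$. For $m=\mathbf 1$ and given vectors
$m^{(i)}$, the possible $(t_i)$ form a rational polytope, so the best choice
is rational. Clearing denominators and using $h(m)h(m')\leq h(m+m')$, we get
$\Psi(\mathbf 1)\leq\psi$. As $\mathbf 1$ is an interior point, there is a
vector $\ell$ such that $\Psi(m)\leq\sum_v\ell_vm_v$ for all $m$, with
equality at $\mathbf 1$. Then $\sum h(m)x^m$ converges at
$x_v=\theta e^{-\ell_v}$ for every $0<\theta<1$. This gives
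$\pi(G)\geq e^{-\Psi(\mathbf 1)}\geq e^{-\psi}$.
\end{proof}

\section{The comparison between a graph and its blow-ups}

By Lemma \ref{blow}, we have to show that $\alpha(G)$ and $\alpha(G^{(N)})/N$
are close. We first express $\alpha$ through partitions into small blocks. Then
we count these partitions.

\subsection{From NBC forests to partitions into small blocks}

In this subsection we fix $0<\gamma\leq1/5$ and $\delta\geq2/\gamma^2$, and we
put $\gamma'=42\gamma\log(1/\gamma)$. The idea is to set aside a few vertices
to which small trees can be attached freely. All the vertices with an
inconvenient degree or neighbourhood are put among them.

\begin{definition}\label{rootset}
A set $R\subset V$, with complement $L$, is a {\it root set} if every
$v\in L$ satisfies
\begin{equation}\label{R1}
D_v\geq\delta,\qquad |\Gamma(v)\cap R|\geq\gamma D_v,\qquad
\sum_{u\in\Gamma(v)}\frac1{D_u}\leq\frac1\gamma,
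\end{equation}
and if moreover
\begin{equation}\label{R2}
\sum_{u\in R}\log\frac{eD_u}{|\Gamma(u)\cap R|}\leq\gamma'n .
\end{equation}
\end{definition}

If $R$ is a root set of $G$, the copies of its vertices form a root set of
$G^{(N)}$. Indeed $n$, $D_v$ and $|\Gamma(v)\cap R|$ are all multiplied by
$N$, and the sum in \eqref{R1} is unchanged.

\begin{lem}\label{exist}
If at most $\gamma n$ vertices satisfy $D_v<\delta$, then $G$ has a root set.
\end{lem}

\begin{proof}
Put each vertex in a set $R_0$ independently with probability $4\gamma$. Let
$X_v$ be the number of neighbours of $v$ in $R_0$. Let $R$ consist of $R_0$,
the vertices violating the first or third condition of \eqref{R1}, and the
vertices with $X_v<\gamma D_v$. Then \eqref{R1} holds outside $R$.

The sums in the third condition add up to $n$ over all $v\in V$, so at most
$\gamma n$ vertices violate it. If $D_v\geq\delta$, then
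$\E X_v\geq2\gamma D_v$. By Chebyshev's inequality, $X_v<\gamma D_v$ then has
probability at most $2/(\gamma\delta)\leq\gamma$. Hence $\E|R|\leq7\gamma n$.
Since $X_v$ is binomial, we also have $\E[D_v/(1+X_v)]\leq1/(4\gamma)$ for
every $v$. By Markov's inequality there is an outcome such that
\[
|R|\leq21\gamma n\qquad\text{and}\qquad
\sum_{v\in V}\frac{D_v}{1+X_v}\leq\frac n\gamma .
\]
For $u\in R$ we have $|\Gamma(u)\cap R|\geq1+X_u$. By concavity of the
logarithm, the sum in \eqref{R2} is at most $|R|\log\frac{en}{\gamma|R|}$.
This expression increases with $|R|$ up to $n/\gamma$, so it is at most
$21\gamma n\log\frac e{21\gamma^2}\leq\gamma'n$.
\end{proof}

Let $R$ be a root set and $K$ a positive integer. A {\it block} is a nonempty
subset of $L$ with at most $K$ elements. For a block $B$, let $r(B)$ be the
number of vertices of $R$ having a neighbour in $B$. We define
\[
w(B)=\frac{b(B)\,r(B)}{\prod_{v\in B}D_v},\qquad\qquad
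Z=\sum_{\mathcal P}\prod_{B\in\mathcal P}w(B),
\]
where $\mathcal P$ runs over the partitions of $L$ into blocks.

\begin{prop}\label{cut}
There is $K$, depending only on $\gamma$, such that
$|\alpha(G)-\log Z|\leq\gamma'n$ for every graph $G$ and every root set $R$.
\end{prop}

\begin{proof}
Order the edges so that those inside $R$ come first, then those between $R$
and $L$, and those inside $L$ last.

\medskip

We begin with the lower bound on $\alpha(G)$. Choose an NBC forest of $G[R]$
and a partition of $L$ into blocks. For each block $B$, choose an NBC spanning
tree of $G[B]$ and a vertex $u_B\in R$ with a neighbour in $B$, and add the
smallest edge $e_B$ between $u_B$ and $B$. We get a forest $T$, from which all
the choices can be recovered. Suppose that $T$ contains all edges of a cycle
except the smallest one, $g$. There are three cases.
\begin{itemize}
\item If $g$ is inside $L$, so is the whole cycle. It then lies in a single
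block, whose tree contains a broken circuit.
\item If $g$ joins $u\in R$ to a block $B$, the cycle has no edge inside $R$.
This forces $u=u_B$. The cycle then contains $e_B$, which is smaller than $g$.
\item If $g$ is inside $R$, so is the whole cycle, as each block is attached
by a single edge. The forest on $R$ then contains a broken circuit.
\end{itemize}
Each case is impossible, so $T$ is an NBC forest. Therefore
$a(G)\geq a(G[R])\,Z\prod_{v\in L}D_v$. Applying \eqref{classical} to $G[R]$
and using \eqref{R2}, we obtain $\alpha(G)\geq\log Z-\gamma'n$.

\medskip

For the upper bound we may assume that $L$ is not empty, since otherwise $Z=1$
and $\alpha(G)\leq0$. In particular $n\geq\delta$. Choose $0<\xi<1/4$, and
then an integer $k$, such that
\[
\Big(\frac e{2\xi\gamma}\Big)^{2\xi}\leq e^\gamma,\qquad\qquad
2\Big(\frac e{\gamma k\xi}\Big)^{\xi}\leq e^{-2}.
\]
Put $s=\lceil1/\xi\rceil$ and $K=ks$.

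Root each component of an NBC forest at its first vertex, in a fixed order of
$V$. The forest is determined by the map $f$ sending each vertex to its parent
and each root to itself. We have $f(v)\in\Gamma(v)$. Call a vertex of $L$
{\it crowded} if it has more than $k$ children. Call the forest {\it bad} if
more than $\xi n$ vertices have a crowded parent.

The crowded vertices form a set $X\subset L$ with $|X|\leq n/k$. Fix such a
set, and choose the values $f(v)\in\Gamma(v)$ uniformly and independently. By
\eqref{R1}, the number of $v$ with $f(v)\in X$ has mean at most
$n/(\gamma k)$. By Chernoff's bound, it exceeds $\xi n$ with probability at
most $(e/(\gamma k\xi))^{\xi n}$. There are at most $2^n$ sets $X$, so there
are at most $e^{-2n}\prod_vD_v$ bad forests. By \eqref{classical}, at least
half of the NBC forests are not bad.

Take one of them and restrict it to $L$. Mark each vertex of $L$ whose parent
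is crowded, and delete the edge to its parent. Now every vertex has at most
$k$ children. As long as some component has more than $K$ vertices, choose in
it a vertex whose subtree has at least $s$ vertices and is minimal with this
property. This subtree has at most $1+k(s-1)\leq K$ vertices. Mark the vertex
and delete the edge to its parent. The detached subtrees are disjoint, so this
happens at most $n/s\leq\xi n$ times.

We end with at most $2\xi n$ marked vertices and a partition of $L$ into
blocks, each carrying an NBC spanning tree. A marked vertex is always the top
vertex of its block. Given these data and the restriction of $f$ to $R$, we
recover the forest once we know the edge from the top vertex $t$ of each block
$B$ to its parent.
\begin{itemize}
\item If $t$ is marked, there are at most $D_t\leq r(B)/\gamma$ possibilities.
\item Otherwise $t$ has no parent, or it has a parent $u\in R$. In the latter
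case $tu$ is the smallest edge between $u$ and $B$, because a smaller one
would reveal a broken circuit. So the edge is determined by $u$, and there are
at most $r(B)+1\leq(1+\frac1{\gamma\delta})r(B)$ possibilities.
\end{itemize}
It follows that
\[
\frac{a(G)}2\leq\Big(\prod_{v\in V}D_v\Big)\,Z\,
\Big(1+\frac1{\gamma\delta}\Big)^n\sum_{j\leq2\xi n}\binom nj\gamma^{-j}.
\]
The last sum is at most $(e/(2\xi\gamma))^{2\xi n}\leq e^{\gamma n}$. Since
$n\geq\delta\geq2/\gamma^2$, we get
$\alpha(G)\leq\log Z+2\gamma n\leq\log Z+\gamma'n$.
\end{proof}

We also need to know that the weights are well spread. In $G^{(N)}$ we always
use the root set formed by the copies of $R$. A block of $G^{(N)}$ is
{\it degenerate} if it contains two copies of the same vertex. The next lemma
includes the case $G^{(1)}=G$.

\begin{lem}\label{spread}
There is $C$, depending only on $\gamma$ and $K$, such that for all $N\geq1$
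and all distinct vertices $u,v$ of $G^{(N)}$ outside the root set,
\[
\sum_{B\ni v}w(B)\leq C,\qquad
\sum_{B\ni u,v}w(B)\leq\frac C\delta,\qquad
\sum_{\substack{B\ni v\\ B\text{ degenerate}}}w(B)\leq\frac C\delta .
\]
\end{lem}

\begin{proof}
We work in $G^{(N)}$, outside the root set, so all the numbers $D_i$ are at
least $N\delta$. Let $P(i,i')=1/D_i$ if $i$ and $i'$ are adjacent, and
$P(i,i')=0$ otherwise. By \eqref{R1}, each row sum and each column sum of $P$
is at most $1/\gamma$. If such a sum is restricted to the $N$ copies of one
vertex, it is at most $1/\delta$.

We have $r(B)\leq\sum_{t\in B}D_t$, and $b(B)$ is at most the number of
spanning trees on $B$. So $w(B)$ is at most the sum, over rooted spanning
trees on $B$, of the product of $P(\text{child},\text{parent})$ along the
edges. We bound the first sum of the lemma by summing this product over all
rooted trees on $\{1,\dots,j\}$ with $j\leq K$, and over all their
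homomorphisms that send 1 to $v$. Choose the images one at a time, starting
from 1 and keeping the treated part of the tree connected. Each step
contributes a factor at most $1/\gamma$.

In the two other sums, one of the steps is restricted to $u$, or to the copies
of a vertex already used. There are at most $j^2$ ways to specify this
restriction, and the restricted step contributes at most $1/\delta$. So we can
take $C=\sum_{j\leq K}j^{j+1}\gamma^{-j}$.
\end{proof}

\subsection{Counting the partitions into small blocks}

In this subsection $L$ is any finite set, and blocks are its nonempty subsets
with at most $K$ elements. We prove the following estimate.

\begin{prop}\label{count}
For all $K\geq1$, $c>0$ and $\varepsilon>0$, there is $\eta>0$ with the
following property. Let $(y_B)$ be nonnegative weights on the blocks such
that, for all distinct $u,v\in L$,
\[
y_{\{v\}}\geq c,\qquad 1\leq\sum_{B\ni v}y_B\leq1+\eta,\qquad
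\sum_{B\ni u,v}y_B\leq\eta .
\]
Let $Y=\sum_{\mathcal P}\prod_{B\in\mathcal P}y_B$, summed over the partitions
of $L$ into blocks. Then
\[
\Big|\log Y-\sum_By_B+|L|\Big|\leq\varepsilon|L| .
\]
\end{prop}

Estimates of this kind are known for perfect matchings of dense graphs and
hypergraphs \cite{CK,BS,KSW}. Our proof uses two established ideas. The lower
bound comes from a random greedy packing, as in \cite{Sp,RT}. The upper bound
comes from revealing a partition in random order, as in \cite{Ra,Lu}.

We may assume that $\sum_{B\ni v}y_B=1$ for all $v$. Indeed, if
$\eta\leq c/2$ we can achieve this by lowering the weights of the singletons.
This replaces $c$ by $c/2$, changes $\log Y$ by at most $2\eta|L|/c$, and
changes $\sum y_B$ by at most $\eta|L|$.

\begin{definition}
Fix $0<\tau<1$ and put $s(t)=\max(1-t,\tau)$. The {\it greedy process} selects
disjoint blocks during the time interval $[0,1]$. A set is {\it free} if it
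meets no block selected so far. At time $t$, each free block $B$ is selected
at rate $\lambda_B(t)=y_B\,s(t)^{-|B|}$.
\end{definition}

Let $p_W(t)$ be the probability that the set $W$ is free at time $t$. Below,
$o(1)$ denotes a quantity tending to 0 with $\eta$, for fixed $K$ and $\tau$,
uniformly in $L$ and in the weights.

\begin{lem}\label{free}
For every fixed $j$, we have $p_W(t)=(1-t)^{|W|}+o(1)$, uniformly for
$|W|\leq j$ and $0\leq t\leq1-\tau$.
\end{lem}

\begin{proof}
From the definition of the process,
\[
p_W'(t)=-\sum_{B\cap W\neq\emptyset}\lambda_B(t)\,p_{W\cup B}(t).
\]
Put $q_W(t)=(1-t)^{|W|}$. For $t\leq1-\tau$ we have
\[
q_W'=-\sum_By_B\,|B\cap W|\,(1-t)^{|W|-1},\qquad
\lambda_B\,q_{W\cup B}=y_B\,(1-t)^{|W|-|B\cap W|}.
\]
The terms with $|B\cap W|=1$ match, and the blocks with $|B\cap W|\geq2$ have
total weight at most $|W|^2\eta$. So the $q_W$ satisfy the same equations as
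the $p_W$, up to an error of at most $K|W|^2\eta$. Let
$E_j(t)=\max_{|W|\leq j}|p_W(t)-q_W(t)|$. For $t_0\leq t\leq1-\tau$ we obtain
\[
E_j(t)\leq E_j(t_0)+Kj^2\eta+j\tau^{-K}\int_{t_0}^tE_{j+K}(t')\,dt'.
\]
Suppose that $E_j(t_0)=o(1)$ for every fixed $j$, which is true for $t_0=0$.
Let $t-t_0\leq\tau^K/(2K)$. Iterate the inequality $m$ times, and bound the
last integrand by 1. This gives
\[
E_j(t)\leq o(1)+\frac{j(j+K)\cdots(j+(m-1)K)}{m!\,(2K)^m}.
\]
The fraction tends to 0 as $m\to\infty$, since the ratio of consecutive terms
tends to $1/2$. Hence $E_j(t)=o(1)$ on this interval, for every fixed $j$. A
bounded number of such intervals covers $[0,1-\tau]$.
\end{proof}

We can now prove Proposition \ref{count}.

\begin{proof}
An outcome of the process is a family of disjoint blocks, each with a time in
$[0,1]$. Let $t_v$ be the time of the block containing $v$. Put $t_v=1$ if
there is no such block, and let $U$ be the number of these uncovered elements.
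Define
\[
A=\int_0^1\sum_{B\text{ free at time }t}\lambda_B(t)\,dt,\qquad\qquad
H=A+\sum_{v\in L}\log s(t_v).
\]
Take the counting measure on the families and the Lebesgue measure on the
times. The law of the process has density $e^{-A}\prod\lambda_B(t_B)$, where
the product is over the selected blocks $B$ and $t_B$ is the time of $B$.
Since $s(1)=\tau$, this density equals
\begin{equation}\label{density}
e^{-H}\,\tau^U\prod y_B .
\end{equation}

For the lower bound, note that $\tau^U\prod y_B$ has total mass at most
$(1+\tau/c)^{|L|}Y$. Indeed, this mass is the value of $Y$ after adding $\tau$
to the weight of each singleton. By \eqref{density} and Jensen's inequality,
\[
\log Y+\frac\tau c|L|\;\geq\;\log\E e^H\;\geq\;\E H .
\]
Lemma \ref{free} gives
\[
\E\log s(t_v)=-\int_0^{1-\tau}\frac{p_{\{v\}}(t)}{1-t}\,dt=-(1-\tau)+o(1)
\]
and
\[
\E A\geq\sum_By_B\int_0^{1-\tau}\frac{p_B(t)}{(1-t)^{|B|}}\,dt
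=(1-\tau+o(1))\sum_By_B .
\]
As $\sum y_B\leq|L|$, we get $\log Y\geq\sum y_B-|L|-(\tau/c+o(1))|L|$.

\medskip

For the upper bound, choose a partition with probability $\prod y_B/Y$, and
give its blocks independent uniform times in $[0,1]$. Write $\E'$ for the
corresponding expectation. Here $U=0$, so by \eqref{density} the relative
entropy of this law with respect to the greedy process is $\E'H-\log Y$.
Relative entropy is nonnegative, hence $\log Y\leq\E'H$.

Each $t_v$ is uniform, so $\E'\log s(t_v)=-(1-\tau)$. To bound $\E'A$,
condition on the partition. A block $B$ whose elements lie in distinct parts
is free at time $t$ with probability $(1-t)^{|B|}$, so it contributes at most
$y_B$. Any other block contributes at most $\tau^{-K}y_B$. At most $K|L|$
pairs of elements lie in a common part, so these other blocks have total
weight at most $K\eta|L|$. Therefore
\[
\log Y\leq\sum_By_B-|L|+(\tau+K\eta\tau^{-K})|L|.
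\]
Choosing $\tau$ small, and then $\eta$ small, completes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Put $\varepsilon'=\varepsilon/5$. We choose the constants in the following
order. Take $\gamma\leq1/5$ such that $\gamma'\leq\varepsilon'$. Take $K$ from
Proposition \ref{cut} and $C$ from Lemma \ref{spread}, and put
$c=\gamma^K/C$. Take $\eta\leq\varepsilon'$ from Proposition \ref{count},
applied with $K$, $c$ and $\varepsilon'$. Finally take $\delta\geq2/\gamma^2$
such that $C\gamma^{-K}/\delta\leq\eta$.

Let $G$ satisfy the hypothesis of the theorem. By Lemma \ref{exist} it has a
root set $R$. Let $Z$ and $Z_N$ be the sums over partitions for $G$ and for
$G^{(N)}$. Proposition \ref{cut} gives
\begin{equation}\label{step2}
|\alpha(G)-\log Z|\leq\varepsilon'n,\qquad
|\alpha(G^{(N)})-\log Z_N|\leq\varepsilon'Nn .
\end{equation}

We rescale the weights of $G$ so that Proposition \ref{count} applies. Since
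$w(\{v\})\geq\gamma$ for $v\in L$, the function
\[
\sum_Bw(B)z^B-\sum_{v\in L}\log z_v
\]
attains its minimum $\mu$ at some $z\in(0,\infty)^L$. Put $y_B=w(B)z^B$. The
vanishing of the partial derivatives says that $\sum_{B\ni v}y_B=1$ for every
$v$. In particular $z_v\leq1/\gamma$. By Lemma \ref{spread}, it follows that
$\sum_{B\ni u,v}y_B\leq\eta$. It also follows that $1\leq z_v\gamma^{1-K}C$,
so $y_{\{v\}}\geq\gamma z_v\geq c$. Here $Y=Z\,z^L$, and Proposition
\ref{count} gives
\begin{equation}\label{step3}
\big|\log Z-(\mu-|L|)\big|\leq\varepsilon'n .
\end{equation}

In $G^{(N)}$, we rescale with the same number $z_v$ at each copy of $v$. A
non-degenerate block lying over $B$ induces a graph isomorphic to $G[B]$, and
it has $Nr(B)$ neighbours in the root set. So its rescaled weight is
$N^{1-|B|}y_B$. There are $N^{|B|}$ such blocks, and $N^{|B|-1}$ of them
contain a given copy of a vertex of $B$. Thus the non-degenerate blocks have
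total weight 1 at each vertex, and $N\sum y_B$ in all. The singletons still
have weight at least $c$. By Lemma \ref{spread}, the degenerate blocks add at
most $\eta$ at each vertex, and each pair of vertices has weight at most
$\eta$. Proposition \ref{count} applies again, and gives
\begin{equation}\label{step4}
\big|\log Z_N-N(\mu-|L|)\big|\leq(\varepsilon'+\eta)Nn .
\end{equation}

From \eqref{step2}, \eqref{step3} and \eqref{step4}, we obtain
$|\alpha(G)-\alpha(G^{(N)})/N|\leq\varepsilon n$ for every $N$. Lemma
\ref{blow} now gives the theorem. \qed

\section{Application to regular graphs and to polyominoes}

To use Theorem \ref{main}, we need estimates for $\pi(G)$. For regular graphs
they follow from differential inequalities for the series $F$. For some shapes
we can describe $\Omega(G_S)$ directly.

\subsection{Regular bipartite graphs}

For $K_{d,d}$ we have $Q_V(p,\dots,p)=2(1-p)^d-1$, so
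$p(K_{d,d})\sim(\log2)/d$. Corollary \ref{bip} therefore follows from Theorem
\ref{main} and the next result.

\begin{prop}
If $G$ is bipartite and $d$-regular with $d\geq1$, then
$\pi(G)^{1/n}\leq(\log2)/d$.
\end{prop}

\begin{proof}
Let $V_1$ and $V_2$ be the two sides, which have the same size. Let
$x\in\Omega(G)$ have positive coordinates, with geometric means $s_0/d$ on
$V_1$ and $t_0/d$ on $V_2$. We must show that $s_0t_0\leq(\log2)^2$.

For $(s,t)\in[0,s_0]\times[0,t_0]$, let $x(s,t)$ be obtained by multiplying
$x$ by $s/s_0$ on $V_1$ and by $t/t_0$ on $V_2$. Let $f(s,t)$ and $g(s,t)$ be
the geometric means of the numbers $\rho_v(x(s,t))$ over $V_1$ and over $V_2$.
These two functions are continuous and bounded.

Let $v\in V_2$. By Lemma \ref{region}, $\log\rho_v$ is at least the increase
of $F$ when the coordinates of the neighbours of $v$ are raised from 0 to
their actual values. Since each $\rho_u$ is increasing in every coordinate,
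\[
\log\rho_v(x(s,t))\geq\int_0^s\sum_{u\text{ adjacent to }v}
\frac{x_u}{s_0}\,\rho_u(x(s',t))\,ds' .
\]
Average over $v\in V_2$, and bound the resulting arithmetic mean over
$u\in V_1$ from below by the geometric mean. Doing the same for the other
side, we get
\[
\log g(s,t)\geq\int_0^sf(s',t)\,ds',\qquad
\log f(s,t)\geq\int_0^tg(s,t')\,dt' .
\]
On the domain $e^{-s}+e^{-t}>1$, both relations hold with equality for
\[
f^*=\frac{e^{-s}}{e^{-s}+e^{-t}-1},\qquad
g^*=\frac{e^{-t}}{e^{-s}+e^{-t}-1}.
\]
Take a rectangle $[0,s_1]\times[0,t_1]$ in this domain, with $s_1\leq s_0$ and
$t_1\leq t_0$, and let $M$ bound $f^*$ and $g^*$ on it. Let $E(r)$ be the
maximum of $0$, $f^*-f$ and $g^*-g$ over its points with $s+t\leq r$. We have
$f^*-f\leq f^*\log(f^*/f)$, and likewise for $g$. So
$E(r)\leq M\int_0^rE$, and Gronwall's lemma gives $E=0$.

Thus $f\geq f^*$ wherever both are defined. As $f$ is bounded, this forces
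$e^{-s_0}+e^{-t_0}>1$. With $u=e^{-s_0}$, we get
$s_0t_0\leq\log u\,\log(1-u)$. This function of $u$ is symmetric about $1/2$.
Its derivative has the sign of $(1-u)\log(1-u)-u\log u$, which is concave on
$[0,1/2]$ and vanishes at both ends. So its maximum is $(\log2)^2$.
\end{proof}

\subsection{Regular graphs with few common neighbours}

The upper bound in Corollary \ref{sparse} is \eqref{classical}. The lower
bound follows from Theorem \ref{main} and the next result.

\begin{prop}
Under the hypothesis of Corollary \ref{sparse}, we have
$\pi(G)^{1/n}\leq(1+o(1))/(ed)$.
\end{prop}

\begin{proof}
Suppose not. Then there are constants $c'>c>1/e$ such that, along a sequence
of such graphs with $d\to\infty$, some $x\in\Omega(G)$ has geometric mean
$c'/d$. Put $\varphi(\theta)=\frac dnF(\theta x)$ for $0\leq\theta\leq1$. By
Lemma \ref{region}, each term of $F$ appears in at least $d$ of the series
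$\log\rho_v$. Comparing arithmetic and geometric means, we get
\[
\varphi'(\theta)=\frac dn\sum_vx_v\,\rho_v(\theta x)\geq c'e^{\varphi(\theta)} .
\]
Integrating from $\theta$ to 1 gives $e^{-\varphi(\theta)}\geq c'(1-\theta)$.
So $\varphi(c/c')\leq M$, where $M=-\log(c'-c)$ does not depend on $d$.

Put $y_v=dx_vc/c'$. These numbers have geometric mean $c$. Their arithmetic
mean is at most $M$, as we see by keeping only the linear terms of $F$. Now
keep only the terms $x^B$ such that $G[B]$ is a tree with $j$ vertices. They
have coefficient 1. A tree $T$ on $\{1,\dots,j\}$ has $nd^{j-1}$ homomorphisms
to $G$, so
\begin{equation}\label{trees}
M\geq\frac1{j!}\sum_T\E\Big[\mathbf 1_{\mathcal A}\prod_{i=1}^jy_{\phi(i)}\Big].
\end{equation}
Here $\phi$ is a uniformly random homomorphism from $T$ to $G$, and
$\mathcal A$ is the event that it is an isomorphism onto an induced subgraph.

For fixed $j$, the event $\mathcal A$ has probability $1-o(1)$. Indeed, a
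uniform neighbour of a vertex $v$ equals a given vertex $u$ with probability
at most $1/d$, and if $u\neq v$ it is adjacent to $u$ with probability $o(1)$.
Each $\phi(i)$ is uniform in $V$, so $\E\log y_{\phi(i)}=\log c$. Moreover
$\E(\log^+y_{\phi(i)})^2\leq\E\,y_{\phi(i)}\leq M$. By the Cauchy--Schwarz
inequality, the conditional mean of $\log y_{\phi(i)}$ given $\mathcal A$ is
at least $\log c-o(1)$. By Jensen's inequality, each expectation in
\eqref{trees} is then at least $c^j-o(1)$.

Letting $d\to\infty$, we obtain $M\geq j^{j-2}c^j/j!$ for every $j$. This is
impossible, since $c>1/e$.
\end{proof}

\subsection{Examples}

We begin with a Young diagram $\lambda$ in English notation. Follow its
south-east border from the bottom-left end, and number the steps from 1 to $n$.
Horizontal steps correspond to columns and vertical steps to rows.

\begin{prop}
We have
\[
\pi(G_\lambda)=\sup\ \prod_{i=1}^n\frac{|t_i-t_{i-1}|}{\max(t_i,t_{i-1})}.
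\]
The supremum is over the positive sequences with $t_0=1$ that increase at
horizontal steps and decrease at vertical steps, the sum of the decreases
being less than 1.
\end{prop}

\begin{proof}
Given $x\in(0,1)^n$, put $t_0=1$. Put $t_i=t_{i-1}(1-x_i)$ at a vertical step,
and $t_i=t_{i-1}/(1-x_i)$ at a horizontal step. Then $x_i$ is the $i$th factor
of the product. A set of steps is independent if none of its columns precedes
one of its rows. Sorting the independent sets by their last row, we find
\[
Q_{\{1,\dots,m\}}(x)=\prod_{\text{columns }j\leq m}(1-x_j)\cdot
\Big(1-\sum_{\text{rows }i\leq m}(t_{i-1}-t_i)\Big).
\]
The result follows from the third point of Lemma \ref{region}.
\end{proof}

For Young diagrams, exact formulas are also available through the exclusion
process \cite{CW}, whose large deviations were computed in \cite{DLS}. Our
next example is not a Young diagram.

\medskip

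For $d$ even, let $G_n$ be the graph on $\{1,\dots,n\}$ where $i$ and $j$ are
adjacent if $|i-j|$ is odd and less than $d$. It is the graph of a
parallelogram polyomino, the {\it diagonal strip} of width $d$. Away from the
two ends, each row has $d$ cells and is shifted by one cell from the previous
row.

\begin{prop}
For fixed $d$, the number $\pi(G_n)^{1/n}$ tends to
\[
p_d=\max_{u>1}\frac{u^2-1}{u^2+u^{d+1}} .
\]
Consequently, when $n\to\infty$ and then $d\to\infty$, the diagonal strip has
$((\kappa+o(1))d)^n$ \Le-diagrams, where
\[
\kappa=\frac1{2e\omega}=0.6605\ldots,\qquad
\omega=\max_{t>0}\frac t{1+e^t}.
\]
\end{prop}

For comparison, the constant for a square is $1/(e\log2)=0.5307\ldots$

\begin{proof}
Let $q_m=Q_{\{1,\dots,m\}}(p,\dots,p)$, and $q_m=1$ for $m\leq0$. A set is
independent if and only if each gap between consecutive elements is even or
larger than $d$. Summing over the gaps gives
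\[
\sum_{m\geq0}q_mu^m=\frac{1+u-p(u+u^2+\dots+u^d)}{1-(1-p)u^2+pu^{d+1}},
\]
that is, $q_1=1-p$ and $q_m=(1-p)q_{m-2}-p\,q_{m-d-1}$ for $m\geq2$. If all
the $q_m$ are positive, the denominator has a positive root by Pringsheim's
theorem, so $p\leq p_d$.

Conversely, let $p=p_d$, and let $u>1$ attain the maximum. Then
$1-p-pu^{d-1}=u^{-2}$. Put $r_m=q_m/q_{m-1}$. Suppose that $q_j>0$ for $j<m$
and that $r_j\geq1/u$ for $j\leq m-2$, which is true for $m=2$. Then
$q_{m-d-1}\leq u^{d-1}q_{m-2}$, so $q_m\geq u^{-2}q_{m-2}>0$. By Lemma
\ref{region}, the series $F$ of $G_m$ converges at $(p,\dots,p)$, and
$-\log r_m$ is the sum of its terms that involve the vertex $m$. Those which
do not involve the vertex 1 add up to $-\log r_{m-1}$, by translation. Hence
$r_{m-1}^2\geq r_{m-1}r_m\geq u^{-2}$, and the induction continues. We have
proved that $p(G_m)$ decreases to $p_d$, and that $\pi(G_n)\geq p_d^n$.

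Now let $x\in\Omega(G_n)$ and $m\leq n$. The restrictions of $x$ to the
$n-m+1$ intervals of length $m$ belong to $\Omega(G_m)$, and so does their
geometric mean. Since all $x_v<1$, each coordinate of this mean is at least
$(x^V)^{1/(n-m+1)}$. So $\pi(G_n)\leq p(G_m)^{n-m+1}$, which proves the first
statement. Substituting $u=e^{t/d}$ shows that $dp_d\to2\omega$, and the
second statement follows from Theorem \ref{main} and Proposition \ref{known}.
\end{proof}

Our last example is the rook's graph. Its vertices are the cells of an
$m\times m$ square, and two cells are adjacent if they share a row or a
column. Its acyclic orientations are the ways to order each row and each
column that can be realized by a real matrix with distinct entries. The graph
is vertex-transitive, and
\[
Q_V(p,\dots,p)=\sum_j j!\binom mj^2(-p)^j=m!\,(-p)^mL_m(1/p),
\]
where $L_m$ is the Laguerre polynomial. The largest zero of $L_m$ is
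asymptotic to $4m$ \cite[Chapter VI]{Sz}. So the number of these orderings is
$((4/e+o(1))m)^{m^2}$.

\section{Related results and conclusion}

Let $\chi_G$ be the chromatic polynomial, so that $a(G)=|\chi_G(-1)|$. Since
Theorem \ref{main} allows very irregular graphs, it also gives the values of
$\chi_G$ at all the other negative integers.

\begin{prop}
Under the hypothesis of Theorem \ref{main}, for every integer $q\geq1$,
\[
\Big|\log|\chi_G(-1-q)|+n+\log\sup_{x\in\Omega(G)}x^VQ_V(x)^q\Big|
\leq\varepsilon n .
\]
\end{prop}

\begin{proof}
Take $M$ disjoint copies of $G$, and join all their vertices to a clique of
size $q$. For large $M$, the resulting graph $H$ satisfies the hypothesis of
the theorem. We have $a(H)=q!\,|\chi_G(-1-q)|^M$. On $\Omega(G)$ we have
$Q_W\geq Q_V$ for all $W$. So a point of $\Omega(H)$ consists of
$x^{(1)},\dots,x^{(M)}\in\Omega(G)$, together with $q$ nonnegative numbers
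whose sum is less than $\prod_iQ_V(x^{(i)})$. Hence
$\pi(H)=q^{-q}(\sup x^VQ_V(x)^q)^M$. Apply the theorem to $H$, take
logarithms, divide by $M$, and let $M\to\infty$.
\end{proof}

Some condition on the degrees is necessary in Theorem \ref{main}. For example,
a disjoint union of cliques of size $D$ has $a(G)\pi(G)=(D!/D^D)^{n/D}$. Our
proof gives only a very slow rate of convergence, because $K$ is at least
exponential in $1/\varepsilon$. The example suggests that the true error per
vertex is of order $(\log\delta)/\delta$.

\medskip

The theorem has the same form as the estimates for permanents that follow from
the van der Waerden and Br\`egman inequalities, with the Shearer region in
place of matrix scaling. We do not know whether exact analogues of these
inequalities hold here. Is it true that every graph satisfies
\[
\frac{n!}{n^n}\;\leq\;a(G)\,\pi(G)\;\leq\;
\prod_{v\in V}\frac{(D_v!)^{1/D_v}}{D_v}\ ?
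\]
Both sides are attained by complete graphs. Theorem \ref{main} proves both
inequalities up to a factor $e^{o(n)}$ when almost all degrees are large.

\end{document}
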